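\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\boldA}{\mathbf{A}}
\newcommand{\boldB}{\mathbf{B}}
\newcommand{\boldC}{\mathbf{C}}
\newcommand{\boldN}{\mathbf{N}}
\newcommand{\boldu}{\bm{u}}
\newcommand{\boldy}{\bm{y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert_2}

\title{Gradient Coding from the Straggler Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient codes let a master node recover a sum of gradients when $s$ of its $n$ workers fail to respond. Raviv, Tamo, Tandon, and Dimakis used cyclic MDS codes to prove that storage-optimal gradient codes can be constructed and decoded quickly, over the complex numbers for all $n$ and $s$, and over the reals when $n-s$ is odd. We derive their theorem, with all of its complexity bounds, from one application of Lagrange's formula. The decoding vector lists the values of a polynomial that vanishes at the stragglers, so the decoder solves no equations. A single rational code serves both halves of the theorem and needs no parity condition. We also give a condensed proof of their guarantees for approximate gradient coding from expander graphs.
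\end{abstract}

\section{Introduction}
A synchronous step of distributed gradient descent ends only when the slowest worker has reported. Gradient coding~\cite{Tandon} avoids this wait by replicating the data. Each of $n$ workers holds at most $d$ out of $n$ data parts and reports one linear combination of their gradients. The master must recover the total gradient even if $s$ workers, the \emph{stragglers}, report nothing.

Raviv et al.~\cite{Raviv} proved two main results on this problem. Their theorem on \emph{exact} recovery, restated as Theorem~\ref{thm:source} below, gives explicit codes with the optimal $d=s+1$ and with fast encoding and decoding. Its proof uses cyclic MDS codes and their duals, a Reed--Solomon construction over the complex numbers, two BCH constructions over the reals, and a separate decoder for each field. Their result on \emph{approximate} recovery, which their abstract emphasizes, bounds the error of a code built from an expander graph.

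Our contribution is a short proof of the exact theorem. Give each worker a nonzero numerical label, and let $f$ be the polynomial with $f(0)=1$ that has a root at the label of each straggler. Its degree is $s$, so the $s+1$ workers that hold a data part have fixed Lagrange weights which turn the values of $f$ at their labels into $f(0)=1$. These weights form the code, and the values of $f$ form the decoding vector. Two workers need different labels only if they share a data part, so the labels $1,\ldots,2s+1$ suffice for every $n$. Encoding is then a table of factorials, and decoding is the evaluation of one polynomial at these few points.

For completeness we also prove the approximate result. Here we claim no new idea, since the error bound is a standard spectral estimate whose proof is already short. We only treat the bipartite and non-bipartite cases together, and replace the binomial sums of the convergence analysis by a symmetry argument.

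Section~\ref{sec:related} compares the argument with earlier ones. Section~\ref{sec:framework} fixes the model, and Section~\ref{sec:notions} lists the textbook facts that we use. Exact recovery is treated in Section~\ref{sec:exact} and approximate recovery in Section~\ref{sec:approx}.

\section{Related Work}\label{sec:related}
Tandon et al.~\cite{Tandon} introduced the problem, the bound $d\ge s+1$, and the cyclic placement of data that we use. Their deterministic code requires $s+1$ to divide $n$, and their general code is randomized. The binary codes of~\cite{Charalambides,Ouazzou} group the workers by residue modulo $s+1$ and are very easy to decode. They exist for all $n$ and $s$, but some worker stores more than $s+1$ parts unless $s+1$ divides $n$.

The shortest earlier proofs that we know for the existence of explicit codes with $d=s+1$ are those of Halbawi et al.~\cite{Halbawi} and of Ye and Abbe~\cite{YeAbbe}. The latter works over the reals for all $n$ and $s$. Both attach a polynomial of degree $n-s-1$ to each data part and decode by interpolating on the $n-s$ responding workers, which takes $O((n-s)^2)$ operations in~\cite{Halbawi}. These arguments do not give the complexity bounds of Theorem~\ref{thm:source}, and we know of no proof of the full theorem other than the one in~\cite{Raviv}.

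Our Lemma~\ref{lem:lagrange} is the argument of~\cite{Halbawi} with the roles exchanged: the Lagrange weights go to the encoder and the polynomial goes to the decoder. When all labels are distinct, the two matrices agree up to a scaling of rows. The exchange lowers the degree to $s$, removes interpolation from the decoder, and allows labels to repeat. This is what makes the complexity bounds immediate.

The same $(s+1)$-dimensional point of view appears in the work of Wang et al.~\cite{Wang}. They draw a random $(s+1)\times n$ matrix, solve a linear system for each data part, and decode through a null vector. Lemma~\ref{lem:lagrange} is an explicit Vandermonde version of their scheme, in which all these systems have closed-form solutions. Recovering $f(0)$ from any $s+1$ values is familiar from Shamir's secret sharing~\cite{Shamir}, and $f$ is the erasure locator polynomial of coding theory.

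The estimate in Section~\ref{sec:approx} is the usual one behind the expander mixing lemma~\cite[Sec.~9.2]{AlonSpencer}.

\section{Framework}\label{sec:framework}
Vectors are rows, $[n]=\{1,\ldots,n\}$, and $\1$ is the all-ones vector. Let the $n$ rows of $\boldN$ be the partial gradients, normalized so that the full gradient is $\1\boldN$. A \emph{scheme} consists of an $n\times n$ matrix $\boldB=(b_{i,j})$ and a map $a$ that assigns to each nonempty $\cK\subseteq[n]$ a vector $a(\cK)$ supported on $\cK$. Worker $i$ reports row $i$ of $\boldB\boldN$. If $\cK$ is the set of workers that respond, the master outputs $a(\cK)\boldB\boldN$. The \emph{storage overhead} $d$ is the largest number of nonzero entries in a row of $\boldB$.

\begin{definition}
A scheme satisfies the \emph{exact computation (EC) condition} for $s$ stragglers if $a(\cK)\boldB=\1$ whenever $|\cK|\ge n-s$.
\end{definition}

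This condition forces $d\ge s+1$. Indeed, each column of $\boldB$ needs $s+1$ nonzero entries, for otherwise $\cK$ could avoid its support. The identity matrix settles $s=0$, so in the exact setting we assume $1\le s<n$.

As in~\cite{Raviv}, complexity means the number of arithmetic operations, and numerical stability is not considered. Logarithms in bounds are taken to be at least $1$. \emph{Decoding} is the computation of $a(\cK)$ for $|\cK|=n-s$; surplus responses may be discarded. \emph{Encoding} is the computation of a table from which any entry of $\boldB$ is obtained in $O(1)$ operations. Some such convention is necessary because $\boldB$ has $n(s+1)$ nonzero entries. In~\cite{Raviv} the table is one column of a circulant matrix, and the appendix covers this narrower convention as well.

\begin{theorem}[{\cite[Theorem~14]{Raviv}}]\label{thm:source}
Explicit schemes that satisfy the EC condition with $d=s+1$ exist in the following two cases.
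\begin{enumerate}
\item Over the complex numbers, for all $n$ and $s$, with encoding complexity $O(s(n-s))$ and decoding complexity $O(s\log^2s+n\log n)$.
\item Over the reals, if $n-s$ is odd, with encoding complexity $O(\min\{s\log^2s,n\log n\})$ and decoding complexity $O(g_s+s(n-s))$. Here $g_s$ is the cost of inverting an $s\times s$ generalized Vandermonde matrix.
\end{enumerate}
\end{theorem}

\section{Mathematical Notions}\label{sec:notions}
The exact theorem needs two facts about polynomials. The first is Lagrange's formula at the origin. If $y_0,\ldots,y_s\in\bC$ are distinct and $\deg f\le s$, then
\begin{equation}\label{eq:lagrange}
f(0)=\sum_{t=0}^{s}f(y_t)\prod_{u\ne t}\frac{y_u}{y_u-y_t}.
\end{equation}
The second is needed only for the bound that involves $s\log^2s$.

\begin{lemma}[{Fast evaluation~\cite[Sec.~10.1]{GG}}]\label{lem:fast}
Over $\bC$, each of the following takes $O(N\log^2N)$ operations: expanding a product of at most $N$ linear polynomials, and evaluating a polynomial of degree at most $N$ at $N$ given points.
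\end{lemma}

Section~\ref{sec:approx} uses two facts about matrices~\cite[Chs.~4 and~8]{HJ}. A symmetric nonnegative matrix whose rows sum to $1$ has largest eigenvalue $1$, and its quadratic form on unit vectors orthogonal to $\1$ is at most its second largest eigenvalue. If the matrix is irreducible, then the eigenvalue $1$ is simple.

\section{Exact Gradient Coding from the Straggler Polynomial}\label{sec:exact}
We prove the following strengthening of Theorem~\ref{thm:source}.

\begin{theorem}\label{thm:main}
For all $1\le s<n$ there is an explicit scheme with rational entries that satisfies the EC condition with $d=s+1$. Its encoding complexity is $O(s)$, and its decoding complexity is $O(\min\{s(n-s),\;n+s\log^2s\})$.
\end{theorem}

Rational entries are both real and complex, and these bounds are within those of both cases of Theorem~\ref{thm:source}. Hence one scheme proves both cases.

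\subsection{The scheme}
Arrange the workers on a circle, with indices taken modulo $n$. Data part $j$ is stored by the workers in the \emph{window} $\cW_j=\{j,j+1,\ldots,j+s\}$.

\begin{construction}\label{con:main}
Given nonzero labels $x_1,\ldots,x_n$ that are distinct within each window, set $b_{i,j}=0$ for $i\notin\cW_j$ and
\[
b_{i,j}=\prod_{k\in\cW_j\setminus\{i\}}\frac{x_k}{x_k-x_i}\qquad\text{for } i\in\cW_j.
\]
For a set $\cK$ of responding workers, set
\[
f_\cK(z)=\prod_{k\notin\cK}\Bigl(1-\frac{z}{x_k}\Bigr),\qquad
a(\cK)=\bigl(f_\cK(x_1),\ldots,f_\cK(x_n)\bigr).
\]
\end{construction}

\begin{lemma}\label{lem:lagrange}
Construction~\ref{con:main} satisfies the EC condition with $d=s+1$.
\end{lemma}
\begin{proof}
Each worker lies in $s+1$ windows, so $d=s+1$. Since $f_\cK(x_k)=0$ for $k\notin\cK$, the vector $a(\cK)$ is supported on $\cK$. If $|\cK|\ge n-s$, then $\deg f_\cK\le s$, and~\eqref{eq:lagrange} gives, for every $j$,
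\[
(a(\cK)\boldB)_j=\sum_{i\in\cW_j}f_\cK(x_i)\,b_{i,j}=f_\cK(0)=1.\qedhere
\]
\end{proof}

\subsection{The labels and the complexity}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=s+1+(n\bmod(s+1))$, so that $m\le 2s+1$. Label the workers by one run $1,\ldots,m$, followed by $(n-m)/(s+1)$ runs $1,\ldots,s+1$.

Every run has length at least $s+1$. So a window either lies inside a run, or consists of the last $u$ places of a run of length $\ell\ge s+1$ and the first $s+1-u$ places of the next run around the circle. In the second case its labels form the intervals $\{\ell-u+1,\ldots,\ell\}$ and $\{1,\ldots,s+1-u\}$, which are disjoint. Thus labels are distinct within each window, and Lemma~\ref{lem:lagrange} applies.

\emph{Encoding.} Tabulate $0!,1!,\ldots,m!$ in $O(s)$ operations. For $i\in\cW_j$, the labels of $\cW_j\setminus\{i\}$ form at most three integer intervals that avoid $x_i$, with endpoints that can be read off from $i$ and $j$. An interval $\{v,\ldots,w\}$ contributes the factor $\prod_{y=v}^{w}y/(y-x_i)$ to $b_{i,j}$. The numerator and denominator of this factor are products of consecutive nonzero integers of absolute value at most $m$. Each is therefore a quotient of two tabulated factorials up to a known sign, and $b_{i,j}$ costs $O(1)$ operations.

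\emph{Decoding.} The $n-s$ entries of $a(\cK)$ indexed by $\cK$ are products of $s$ factors each, so direct multiplication costs $O(s(n-s))$. Alternatively, compute $f_\cK(1),\ldots,f_\cK(m)$ in $O(s\log^2s)$ operations by Lemma~\ref{lem:fast}, and copy these values into the $n$ entries.
\end{proof}

\begin{example}
For $n=5$ and $s=1$ the labels are $1,2,3,1,2$, and
\[
\boldB=\begin{pmatrix}
2&0&0&0&2\\
-1&3&0&0&0\\
0&-2&-1/2&0&0\\
0&0&3/2&2&0\\
0&0&0&-1&-1
\end{pmatrix}.
\]
If worker $3$ straggles, then $f_\cK(z)=1-z/3$ and $a(\cK)=\frac13(2,1,0,2,1)$. If worker $1$ straggles, then $f_\cK(z)=1-z$ and $a(\cK)=(0,-1,-2,0,-1)$. In both cases $a(\cK)\boldB=\1$.
\end{example}

\section{Approximate Gradient Coding from Expander Graphs}\label{sec:approx}
In this section $s=n-|\cK|$ is not fixed in advance. The decoder of~\cite{Raviv} is $a(\cK)=\frac{n}{|\cK|}\1_\cK$, where $\1_\cK$ is the indicator vector of $\cK$.

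\begin{theorem}\label{thm:approx}
Let $\boldB$ be a nonnegative matrix whose rows and columns sum to $1$, and let $\mu$ be its second largest singular value. For every nonempty $\cK\subseteq[n]$,
\[
\norm{a(\cK)\boldB-\1}\le\mu\sqrt{\frac{ns}{n-s}}.
\]
\end{theorem}
\begin{proof}
The vector $\boldu=a(\cK)-\1$ is orthogonal to $\1$, so $\norm{\boldu}^2=\frac{n^2}{n-s}-n=\frac{ns}{n-s}$. The matrix $\boldB\boldB^\top$ is symmetric and nonnegative, its rows sum to $1$, and its second eigenvalue is $\mu^2$. Since $\1\boldB=\1$,
\[
\norm{a(\cK)\boldB-\1}^2=\boldu\boldB\boldB^\top\boldu^\top\le\mu^2\norm{\boldu}^2.\qedhere
\]
\end{proof}

Both error bounds of~\cite[Sec.~VI]{Raviv} are special cases. Let $G$ be a connected $d$-regular graph.
\begin{itemize}
\item If $G$ has $n$ vertices, adjacency matrix $\boldA_G$, and eigenvalues $d=\lambda_1\ge\cdots\ge\lambda_n$, take $\boldB=\boldA_G/d$. Its singular values are $|\lambda_i|/d$, so $\mu=\max\{|\lambda_2|,|\lambda_n|\}/d$.
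\item If $G$ is bipartite with $n$ vertices on each side and biadjacency matrix $\boldC$, take $\boldB=\boldC/d$. Then $\mu=\sigma_2/d$, where $\sigma_2$ is the second singular value of $\boldC$.
\end{itemize}
The storage overhead is $d$ in both cases. In the second case, and in the first if $G$ is not bipartite, any two workers are joined by a walk of even length. Then $\boldB\boldB^\top$ is irreducible and $\mu<1$. This improves on the uncoded scheme, in which $\boldB$ is the identity and the bound is an equality with $\mu=1$.

\subsection{Random stragglers and convergence}
The convergence comparison in~\cite[Sec.~VI-C]{Raviv} inserts two estimates into a standard bound for stochastic gradient descent. Both follow from one expectation.

\begin{proposition}
Let $\boldB$ and $\mu$ be as in Theorem~\ref{thm:approx}. Suppose that the workers respond independently with probability $q>0$. Put $a(\varnothing)=0$ and $c=1-(1-q)^n$. Then
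\[
\bE[a(\cK)\boldB]=c\1,\qquad
\bE\norm{a(\cK)\boldB-\1}^2\le n\Bigl((1-q)^n+\mu^2\,\frac{2(1-q)}{q}\Bigr).
\]
\end{proposition}
\begin{proof}
Let $\theta=\bE\bigl[1/(1+|\cK\setminus\{i\}|)\bigr]$, which by symmetry does not depend on $i$. The set $\cK\setminus\{i\}$ is independent of the event $i\in\cK$, so $\bE[a(\cK)_i]=nq\theta$. The entries of $a(\cK)$ sum to $n$ unless $\cK$ is empty. Hence $nq\theta=c$, and the first claim follows from $\1\boldB=\1$.

For nonempty $\cK$ we have $s/|\cK|\le\sum_{i\notin\cK}2/(1+|\cK|)$. The expectation of this sum over all $\cK$ is $2n(1-q)\theta\le2(1-q)/q$. Now apply Theorem~\ref{thm:approx} to nonempty $\cK$, and add $n(1-q)^n$ for the empty set.
\end{proof}

Multiplying by $\boldN$ shows that the expected output is $c$ times the true gradient. Its mean squared error is at most $\lVert\boldN\rVert_{\mathrm{spec}}^2$ times the bound above, where $\lVert\cdot\rVert_{\mathrm{spec}}$ is the spectral norm. These are the two estimates used in~\cite{Raviv}.

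\appendices
\section{Circulant Matrices}
Theorem~\ref{thm:source} does not require $\boldB$ to be circulant, and the proofs above do not use this appendix. We show that Lagrange's formula also gives the theorem with circulant matrices, so that encoding means computing one column. Let $\omega=e^{2\pi\sqrt{-1}/n}$, and regard its powers as given constants.

\emph{The complex case.} Use the labels $x_i=\omega^i$ in Construction~\ref{con:main}. For $0\le t\le s$,
\[
b_{j+t,j}=\beta_t:=\frac{1}{p_t\,\overline{p_{s-t}}},\qquad\text{where } p_t=\prod_{v=1}^{t}(1-\omega^v).
\]
So $\boldB$ is circulant, and its first column costs $O(s)$ operations. To decode, expand $f_\cK$ by Lemma~\ref{lem:fast} and apply one discrete Fourier transform of length $n$. The transform costs $O(n\log n)$ for every $n$~\cite{Bluestein}.

\emph{The real case.} By~\eqref{eq:lagrange}, for every $j$ and every $f$ of degree at most $s$,
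\begin{equation}\label{eq:circ}
\sum_{t=0}^s\beta_tf(\omega^{j+t})=f(0).
\end{equation}
Let $n-s=2r+1$ and $h(z)=\sum_{t=0}^s\beta_t\omega^{-rt}z^t$. Taking $j=n$ and $f(z)=z,\ldots,z^s$ in~\eqref{eq:circ} shows that the $s$ roots of $h$ are $\omega^{r+1},\ldots,\omega^{r+s}$. None of them is $1$, and conjugation permutes them because $(r+1)+(r+s)=n$. Thus $h/h(1)$ has real coefficients. Let $\boldB'$ be the circulant matrix whose nonzero entries are these coefficients, $b'_{j+t,j}=\beta_t\omega^{-rt}/h(1)$. Up to a scalar, this is the real matrix of~\cite{Raviv}. Its first column costs $O(s)$ operations, and $\1\boldB'=\1$.

Given $\cK$ of size $n-s$, interpolate a polynomial $f$ of degree at most $s$ with $f(0)=0$ and $f(\omega^k)=\omega^{-rk}$ for $k\notin\cK$. Put $y_i=\omega^{ri}f(\omega^i)$. Then $y_k=1$ for $k\notin\cK$, and~\eqref{eq:circ} gives
\[
(\boldy\boldB')_j=\omega^{rj}f(0)/h(1)=0\qquad\text{for all } j.
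\]
Therefore $a(\cK)=\1-\operatorname{Re}\boldy$ is real, is supported on $\cK$, and satisfies $a(\cK)\boldB'=\1$. Newton interpolation and Horner's rule compute it in $O(s^2+s(n-s))$ operations. This is within $O(g_s+s(n-s))$, since an $s\times s$ inverse has $s^2$ entries.

\end{document}
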